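\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\cD{\mathcal{D}}
\newcommand\nm[2]{\|#1\|_{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Cubic NLS and GP outside an obstacle]{A short proof of global existence
for the cubic NLS and Gross--Pitaevskii equations outside a non-trapping
obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of R.~Anton's theorems on global wellposedness in the
energy space for the defocusing cubic Schr\"odinger and Gross--Pitaevskii
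equations outside a non-trapping obstacle in $\RR^3$. A linear solution of
frequency $\lambda$ is reflected into a layer of depth $\lambda^{-1/2}$ inside
the obstacle. It then nearly solves the free equation on $\RR^3$, and the
Euclidean Strichartz inequality applies to it. No parametrix is needed, and the
Dirichlet and Neumann conditions differ only by a sign.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Theta\subset\RR^3$ is a nonempty compact obstacle with smooth
boundary, and $\Omega=\RR^3\setminus\Theta$ is connected. The obstacle is
non-trapping: every generalized ray of geometric optics in $\Omega$ leaves each
bounded set in finite time. We consider on $\RR\times\Omega$ the cubic NLS
equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^2u,\qquad u|_{t=0}=u_0,\qquad u|_{\partial\Omega}=0,
\end{equation}
with data in $H^1_0(\Omega)$, and the Gross--Pitaevskii equation
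\begin{equation}\label{GP}
i\partial_tu+\Delta u=(|u|^2-1)u,\qquad u|_{t=0}=u_0,\qquad
\partial_\nu u|_{\partial\Omega}=0,
\end{equation}
with data in
\[
E=\{u\in H^1_{\rm loc}(\Omega):\ \nabla u\in L^2(\Omega),\
|u|^2-1\in L^2(\Omega)\}.
\]
Solutions are understood in the sense of Duhamel's formula.

Burq, G\'erard and Tzvetkov \cite{BGText} established the local smoothing effect
in $\Omega$. It allowed them to treat subcubic nonlinearities, and \eqref{NLS}
for small data. Anton \cite{Anton} solved both \eqref{NLS} and \eqref{GP} for all
data of finite energy. She combined the smoothing effect with her semiclassical
parametrix for Lipschitz metrics \cite{AntonLip}, applied on the double of
$\Omega$. Her treatment of $E$ extends that of G\'erard \cite{Gerard} on the
whole space.

Stronger results have been obtained since. Blair, Smith and Sogge
\cite{BSS1,BSS2} proved better Strichartz inequalities for both boundary
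conditions, including an $L^4_tL^\infty_x$ bound for $H^1$ data, by means of wave
packet parametrices. For the Dirichlet problem, Planchon and Vega \cite{PV}
reached all subquintic powers, in a different uniqueness class, through bilinear
virial identities. Ivanovici and Planchon \cite{IP} then treated the quintic
power, locally in time.

Our aim is to prove all the main statements of \cite{Anton} with much less.
Besides textbook facts on Sobolev spaces we quote two results, both already used
there: the Strichartz inequality on $\RR^3$ and the smoothing effect. Everything
that was done with a parametrix is replaced by the chain rule, in Lemma
\ref{reflect}.

Let $A$ be either $-\Delta_D$ or $-\Delta_N$ on $L^2(\Omega)$, and put
\[
S(t)=e^{-itA},\qquad \Lambda=(1+A)^{1/2},\qquad V^s=D(\Lambda^s),\qquad
\nm{f}{V^s}=\nm{\Lambda^sf}{L^2}.
\]
We write $L^p_TY$ for $L^p([-T,T],Y)$.

\begin{Def}
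We call $(p,q)$ admissible when $2\le p\le\infty$ and
$\frac2p+\frac3q=\frac32$.
\end{Def}

\begin{propos}\label{Str}
Let $T>0$. If $(p,q)$ is admissible and $\epsilon>0$, then
\begin{equation}\label{Strpq}
\nm{S(t)f}{L^p_TL^q(\Omega)}\le C\nm{f}{V^{\frac1{2p}+\epsilon}}.
\end{equation}
If $2\le p<3$, then
\begin{equation}\label{Strinf}
\nm{S(t)f}{L^p_TL^\infty(\Omega)}\le C\nm{f}{V^1}.
\end{equation}
\end{propos}

Here is the idea. Take a solution of frequency $\lambda$, reflect it across
$\partial\Omega$ into the obstacle, and cut it off at depth $r$. At depth $r$ the
reflection is an isometry up to $O(r)$. The extended function therefore solves
the \emph{free} equation on $\RR^3$, with an error of relative size
$r\lambda^2$ from the reflection and $r^{-1}\lambda$ from the cut-off. For
$r\sim\lambda^{-1/2}$ both are $\lambda^{3/2}$, and this is small enough to give
Proposition \ref{Str}. The two theorems of \cite{Anton} then follow from a single
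fixed point argument.

\begin{thm}\label{thNLS}
Let $u_0\in H^1_0(\Omega)$ and $2<p<3$. Equation \eqref{NLS} has exactly one
solution
\[
u\in C(\RR,H^1_0(\Omega))\cap L^p_{\rm loc}(\RR,L^\infty(\Omega)),
\]
and it does not depend on $p$. For each $T>0$, the map $u_0\mapsto u$, with
values in $C([-T,T],H^1_0(\Omega))$, is Lipschitz on bounded subsets of
$H^1_0(\Omega)$. If also $u_0\in H^\sigma(\Omega)$ with $1<\sigma\le2$, then
$u\in C(\RR,H^1_0(\Omega)\cap H^\sigma(\Omega))$.
\end{thm}

In the next statement $E$ carries the distance $\delta_E$ of \cite{Anton}, and
$u_L$ is the linear Neumann evolution of $u_0$. Both are recalled in Section
\ref{sGP}.

\begin{thm}\label{thGP}
Let $u_0\in E$ and $2<p<3$. Equation \eqref{GP} has exactly one solution
\[
u\in C(\RR,E)\cap L^p_{\rm loc}(\RR,L^\infty(\Omega)),
\]
and it does not depend on $p$. It satisfies $u-u_L\in C(\RR,H^1(\Omega))$. For
each $T>0$, the map $u_0\mapsto u$, with values in $C([-T,T],E)$, is Lipschitz on
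bounded subsets of $E$. If $\Delta u_0\in L^2(\Omega)$ and $\partial_\nu u_0=0$,
then $\Delta u\in C(\RR,L^2(\Omega))$.
\end{thm}

\begin{rem}
Several ingredients are borrowed. Odd and even reflection is the starting point
of \cite{AntonLip,BSS1}, and the time scale $\lambda^{-3/2}$ implicit in our
proof is that of \cite{AntonLip}. Balancing an error in the coefficients against
a localization error, and summing over short time intervals, go back to
Bahouri--Chemin \cite{BC} and Tataru \cite{Tataru}; see \cite{BGTcomp} for the
Schr\"odinger equation. Absorbing cut-offs by the smoothing effect comes from
\cite{ST,BGText}. Boundary layers that shrink with the frequency occur in the
refined smoothing estimates of Ivanovici \cite{Ivanovici} and Blair \cite{Blair}.
The preprint \cite{GT} also rewrites the exterior problem as an equation on
$\RR^n$; none of its statements is used here. For \eqref{GP} we write the
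solution as a smooth background plus an $H^1$ function, following
B\'ethuel--Saut \cite{BS}, G\'erard \cite{Gerard} and Gallo \cite{Gallo}. The
step we have not found elsewhere is the truncation of the reflection at depth
$\lambda^{-1/2}$, which removes the need to solve any equation with variable
coefficients.
\end{rem}

Section \ref{sStr} contains the proof of Proposition \ref{Str}. In Section
\ref{sNLS} we solve a cubic equation around a fixed background and obtain Theorem
\ref{thNLS}. Section \ref{sGP} reduces Theorem \ref{thGP} to the same equation.

\section{Strichartz estimate in exterior domains}\label{sStr}

\subsection{Preliminaries}

The space $V^1$ is $H^1_0(\Omega)$ or $H^1(\Omega)$, with the same norm, and
$V^2$ consists of the functions in $H^2(\Omega)$ that satisfy the boundary
condition. Elliptic regularity gives $\nm{g}{H^k}\lesssim\nm{g}{V^k}$ for
$k=2,3$. By Stein's extension operator, the Gagliardo--Nirenberg inequality
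\begin{equation}\label{GN}
\nm{g}{L^\infty}\lesssim\nm{g}{L^6}^{3/4}\nm{g}{H^3}^{1/4}
\end{equation}
holds on $\Omega$ as on $\RR^3$. We set $B_R=\{|x|<R\}$ and
$\Omega_R=\Omega\cap B_R$. The two results we quote are the following.

\begin{thmA}[Keel--Tao \cite{KT}]
For $g\in L^2(\RR^3)$,
\[
\nm{e^{it\Delta}g}{L^2(\RR,L^6(\RR^3))}\le C\nm{g}{L^2(\RR^3)}.
\]
\end{thmA}

\begin{thmB}[Burq--G\'erard--Tzvetkov \cite{BGText}]
For either boundary condition and all $T,R>0$,
\[
\nm{S(t)f}{L^2_TH^1(\Omega_R)}\le C_{T,R}\nm{f}{V^{1/2}}.
\]
\end{thmB}

Theorem B is the case $s=\frac12$ of \cite[Proposition 2.7]{BGText}; for the
Neumann condition see Remark 1.2 there, and also \cite[Section 1]{BSS2}. It is
our only use of the non-trapping hypothesis.

We first put Theorem A in a form suited to approximate solutions. Let
$L=i\partial_t+\Delta$ on $\RR\times\RR^3$, and let $\|\cdot\|$ be the norm of
$L^2(\RR\times\RR^3)$.

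\begin{lem}\label{free}
If $v\in C(\RR,H^2(\RR^3))\cap C^1(\RR,L^2(\RR^3))$ has compact support in time,
then
\[
\nm{v}{L^2(\RR,L^6(\RR^3))}^2\lesssim\|v\|\,\|Lv\|.
\]
\end{lem}

\begin{proof}
Let $J$ be a closed interval of length $\tau$, and let $s\in J$ minimize
$\nm{v(s)}{L^2}$. Duhamel's formula from time $s$, Minkowski's inequality and
Theorem A give
\begin{align*}
\nm{v}{L^2(J,L^6)}&\lesssim\nm{v(s)}{L^2}+\nm{Lv}{L^1(J,L^2)}\\
&\le\tau^{-1/2}\nm{v}{L^2(J,L^2)}+\tau^{1/2}\nm{Lv}{L^2(J,L^2)}.
\end{align*}
Square, sum over a tiling of $\RR$ by such intervals, and optimize in $\tau$.
\end{proof}

\subsection{Smoothing effect at a fixed frequency}

We say that $f$ has \emph{frequency} $\lambda\ge1$ if
$f=\mathbf 1_{[\lambda,2\lambda)}(\Lambda)f$. Implicit constants may depend on
$\Omega$, $T$ and $R$, but never on $\lambda$ or on the depth $r$ below.

\begin{lem}\label{smooth}
Let $f$ have frequency $\lambda$, with $\nm{f}{L^2}=1$, and let $u(t)=S(t)f$.
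For all $T,R>0$,
\[
\nm{u}{L^2_TH^k(\Omega_R)}\lesssim\lambda^{k-\frac12},\qquad k=0,1,2.
\]
\end{lem}

\begin{proof}
The case $k=1$ is Theorem B. We may assume $\Theta\subset B_R$. Take a real
$\psi\in C_0^\infty(B_{2R})$ equal to $1$ on $B_R$. Since $\psi^2u\in V^1$ and
$u=(1+A)\Lambda^{-2}u$,
\[
\nm{\psi u}{L^2}^2=(\psi^2u,\Lambda^{-2}u)_{H^1}
\lesssim\nm{u}{H^1(\Omega_{2R})}\nm{\Lambda^{-2}u}{H^1(\Omega_{2R})}.
\]
By Theorem B for $f$ and $\Lambda^{-2}f$, the time integral of the right side is
$O(\lambda^{1/2}\lambda^{-3/2})$. This is the case $k=0$. Finally
$\psi u\in V^2$, so
\[
\nm{\psi u}{H^2}\lesssim\nm{(1+A)(\psi u)}{L^2}
\lesssim\nm{\Lambda^2u}{L^2(\Omega_{2R})}+\nm{u}{H^1(\Omega_{2R})}.
\]
The case $k=0$ for $\Lambda^2f$ and the case $k=1$ for $f$ now give the case
$k=2$.
\end{proof}

\subsection{Reflection into a thin layer of the obstacle}

Let $d$ be the signed distance to $\partial\Omega$, positive in the interior of
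$\Theta$. Fix $r_0\in(0,1]$ so small that $\{|d|<2r_0\}$ is a tubular
neighbourhood of $\partial\Omega$. On this set $d$ is smooth, $|\nabla d|=1$, and
the reflection along normal lines
\[
\rho(x)=x-2d(x)\nabla d(x)
\]
is a smooth involution which fixes $\partial\Omega$ and satisfies
$d\circ\rho=-d$. Fix $R$ such that $B_R$ contains $\Theta$ and this
neighbourhood. Fix also $\eta\in C_0^\infty((-1,1))$ equal to $1$ near $0$. For
$0<r\le r_0$ we extend $g\in L^2(\Omega)$ to $\RR^3$ by
\[
P_rg=\begin{cases}
g&\text{on }\Omega,\\
\pm\,\eta(d/r)\,g\circ\rho&\text{on }\{0\le d<r\},\\
0&\text{on }\{d\ge r\},
\end{cases}
\]
with the sign $-$ for the Dirichlet condition and $+$ for the Neumann condition.
A change of variables gives
\begin{equation}\label{PL2}
\nm{P_rg}{L^2(B_R)}\lesssim\nm{g}{L^2(\Omega_R)}.
\end{equation}

\begin{lem}\label{reflect}
The operator $P_r$ maps $V^2$ continuously into $H^2(\RR^3)$. For $g\in V^2$, the
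function $\Delta P_rg-P_r\Delta g$ is supported in $\Theta$, and
\[
\nm{\Delta P_rg-P_r\Delta g}{L^2(\RR^3)}\lesssim
r\nm{g}{H^2(\Omega_R)}+r^{-1}\nm{g}{H^1(\Omega_R)}
+r^{-2}\nm{g}{L^2(\Omega_R)}.
\]
\end{lem}

\begin{proof}
The function $P_rg$ is $H^2$ on each side of $\partial\Omega$. Its value and
normal derivative on $\partial\Omega$ are $(g,\partial_\nu g)$ from outside the
obstacle and $(\pm g,\mp\partial_\nu g)$ from inside. These agree by the boundary
condition. Hence $P_rg\in H^2(\RR^3)$, and its Laplacian may be computed on each
side separately. Only the layer $\{0<d<r\}$ contributes to the difference.

In the formula
\[
D\rho=(I-2\nabla d\otimes\nabla d)-2d\,\nabla^2d
\]
the first matrix is orthogonal. So
$\nabla\rho_j\cdot\nabla\rho_k=\delta_{jk}+O(r)$ in the layer. The chain rule
\[
\Delta(g\circ\rho)=\sum_{j,k}(\nabla\rho_j\cdot\nabla\rho_k)\,
(\partial_j\partial_kg)\circ\rho+\sum_j\Delta\rho_j\,(\partial_jg)\circ\rho
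\]
then shows that
\[
|\Delta(g\circ\rho)-(\Delta g)\circ\rho|\lesssim
\big(r|\nabla^2g|+|\nabla g|\big)\circ\rho.
\]
The first and second derivatives of $\eta(d/r)$ are $O(r^{-1})$ and $O(r^{-2})$.
By Leibniz's rule,
\[
|\Delta P_rg-P_r\Delta g|\lesssim
\big(r|\nabla^2g|+r^{-1}|\nabla g|+r^{-2}|g|\big)\circ\rho
\]
in the layer. Take $L^2$ norms and change variables by $\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{Str}}

Suppose first that $f$ has frequency $\lambda$ and $\nm{f}{L^2}=1$, and let
$u(t)=S(t)f$. We claim that
\begin{equation}\label{key}
\nm{u}{L^2_TL^6(\Omega)}\lesssim\lambda^{1/4}.
\end{equation}
Take $\theta\in C_0^\infty((-2T,2T))$ equal to $1$ on $[-T,T]$, and
$\chi\in C_0^\infty(B_R)$ equal to $1$ near $\Theta$. Put
\[
r=r_0\lambda^{-1/2},\qquad v_1=\theta(t)\,\chi\,P_ru,\qquad
v_2=\theta(t)\,(1-\chi)\,u,
\]
where $v_2$ is extended by $0$ to $\Theta$. Then $u=v_1+v_2$ on
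$[-T,T]\times\Omega$. Since $u\in C^\infty(\RR,V^2)$, both functions satisfy the
hypotheses of Lemma \ref{free}. From $i\partial_tP_ru=-P_r\Delta u$ we get
\begin{align*}
Lv_1&=i\theta'\chi P_ru+\theta[\Delta,\chi]u+\theta(\Delta P_ru-P_r\Delta u),\\
Lv_2&=i\theta'(1-\chi)u-\theta[\Delta,\chi]u.
\end{align*}
Here $[\Delta,\chi]$ is a first order operator with coefficients supported in
$\Omega_R$. Lemma \ref{smooth} on $[-2T,2T]$, Lemma \ref{reflect}, inequality
\eqref{PL2} and the identity $\nm{u(t)}{L^2}=1$ give
\begin{align*}
\|v_1\|&\lesssim\lambda^{-1/2},&
\|Lv_1\|&\lesssim r\lambda^{3/2}+r^{-1}\lambda^{1/2}+r^{-2}\lambda^{-1/2}
\lesssim\lambda,\\
\|v_2\|&\lesssim1,&\|Lv_2\|&\lesssim\lambda^{1/2}.
\end{align*}
In both rows the product is $O(\lambda^{1/2})$, so Lemma \ref{free} proves
\eqref{key}.

H\"older's inequality between \eqref{key} and $\nm{u}{L^\infty_TL^2}=1$ gives,
for admissible $(p,q)$,
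\begin{equation}\label{dy1}
\nm{u}{L^p_TL^q}\lesssim\lambda^{\frac1{2p}}.
\end{equation}
Next let $\frac83\le p<3$, so that $\frac{3p}4\ge2$. We have
$\nm{u(t)}{H^3}\lesssim\lambda^3$ and
$\nm{u(t)}{L^6}\lesssim\nm{u(t)}{H^1}\lesssim\lambda$. By \eqref{GN},
\[
\nm{u(t)}{L^\infty}^p\lesssim\lambda^{\frac{3p}4}\nm{u(t)}{L^6}^{\frac{3p}4}
\lesssim\lambda^{\frac{3p}2-2}\nm{u(t)}{L^6}^2.
\]
Integrating in time and using \eqref{key}, we find
\begin{equation}\label{dy2}
\nm{u}{L^p_TL^\infty}\lesssim\lambda^{\frac32-\frac3{2p}},
\qquad\text{where }\ \tfrac32-\tfrac3{2p}<1.
\end{equation}

A general $f$ is the sum of the pieces
$f_\lambda=\mathbf 1_{[\lambda,2\lambda)}(\Lambda)f$, $\lambda=1,2,4,\dots$, and
$\nm{f_\lambda}{L^2}\le\lambda^{-s}\nm{f}{V^s}$ for $s\ge0$. Thus \eqref{dy1} and
\eqref{dy2} sum as geometric series, to \eqref{Strpq} and \eqref{Strinf}. For
$p<\frac83$, \eqref{Strinf} follows by H\"older's inequality in time. \qed

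\begin{rem}
If Lemma \ref{smooth} is replaced by the trivial bound
$\nm{u(t)}{H^k}\lesssim\lambda^k$, the same computation gives $\lambda^{3/4}$ in
\eqref{key}, with no hypothesis on the rays. This recovers the loss of
$\frac3{2p}+\epsilon$ derivatives of \cite{AntonLip} in our setting.
\end{rem}

\section{Global existence for NLS}\label{sNLS}

To cover both equations at once, we fix $\kappa\in\{0,1\}$ and look for a
solution of $i\partial_tu+\Delta u=(|u|^2-\kappa)u$ in the form $u=\phi+w$.

\begin{Def}
A \emph{background} is a function $\phi$ on $\Omega$ which vanishes near
$\partial\Omega$ and satisfies
\[
\cN(\phi):=\nm{\phi}{W^{2,\infty}}+\nm{\nabla\phi}{H^3}
+\nm{|\phi|^2-\kappa}{L^2}<\infty.
\]
The distance between two backgrounds is
\[
\cD(\phi,\tilde\phi)=\nm{\phi-\tilde\phi}{W^{2,\infty}}
+\nm{\nabla(\phi-\tilde\phi)}{H^3}+\nm{|\phi|^2-|\tilde\phi|^2}{L^2}.
\]
\end{Def}

The equation for $w$ is $i\partial_tw-Aw=G_\phi(w)$, that is,
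\begin{equation}\label{Duh}
w(t)=S(t)w_0-i\int_0^tS(t-s)G_\phi(w(s))\,ds,
\end{equation}
where $G_\phi(w)=(|\phi+w|^2-\kappa)(\phi+w)-\Delta\phi$.

We call $\sigma$ \emph{allowed} if $\sigma\in[1,2]$ in the Dirichlet case, and if
$\sigma\in\{1,2\}$ in the Neumann case. For these values $V^\sigma$ is a closed
subspace of $H^\sigma(\Omega)$, with an equivalent norm. In the Dirichlet case it
equals $H^\sigma\cap H^1_0$; see \cite{Grisvard}.

\begin{propos}\label{main}
Let $\phi$ be a background, $w_0\in V^1$ and $2<p<3$. Then \eqref{Duh} has
exactly one solution $w\in C(\RR,V^1)\cap L^p_{\rm loc}(\RR,L^\infty)$, and it
does not depend on $p$. If $w_0\in V^\sigma$ with $\sigma$ allowed, then
$w\in C(\RR,V^\sigma)$. If $\cN(\phi)$, $\cN(\tilde\phi)$, $\nm{w_0}{H^1}$ and
$\nm{\tilde w_0}{H^1}$ are at most $M$, the corresponding solutions satisfy, for
every $T>0$,
\begin{equation}\label{Lip}
\begin{gathered}
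\nm{w}{L^\infty_TH^1}\le C_{M,T},\\
\nm{w-\tilde w}{L^\infty_TH^1}\le C_{M,T}
\big(\nm{w_0-\tilde w_0}{H^1}+\cD(\phi,\tilde\phi)\big).
\end{gathered}
\end{equation}
\end{propos}

\begin{proof}
\emph{Estimates.} For $T\le1$ let $X_T=C([-T,T],V^1)\cap L^p_TL^\infty$, with the
sum of the two norms. By \eqref{Strinf} and Minkowski's inequality, there is
$C_0\ge1$ independent of $T$ such that
\begin{equation}\label{lin}
\Big\|S(t)w_0-i\int_0^tS(t-s)F(s)\,ds\Big\|_{X_T}
\le C_0\big(\nm{w_0}{V^1}+\nm{F}{L^1_TV^1}\big).
\end{equation}
Expanding the nonlinearity gives
\[
G_\phi(w)=G_\phi(0)+(2|\phi|^2-\kappa)w+\phi^2\bar w+2\phi|w|^2
+\bar\phi w^2+|w|^2w.
\]
Since $\nabla|\phi|^2=2\re(\bar\phi\nabla\phi)\in H^1$, the term
$G_\phi(0)=(|\phi|^2-\kappa)\phi-\Delta\phi$ lies in $H^2$. The coefficients of
the other terms lie in $W^{2,\infty}$. In these norms, all of them are bounded
and $\cD$-Lipschitz functions of $\phi$ as long as $\cN(\phi)$ is bounded. Near
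$\partial\Omega$ we have $G_\phi(w)=(|w|^2-\kappa)w$, so $G_\phi(w)$ inherits the
boundary condition of $w$.

For $1\le\sigma\le2$ we have the usual product estimates
\[
\nm{af}{H^\sigma}\lesssim\nm{a}{W^{2,\infty}}\nm{f}{H^\sigma},\qquad
\nm{fg}{H^\sigma}\lesssim\nm{f}{L^\infty}\nm{g}{H^\sigma}
+\nm{f}{H^\sigma}\nm{g}{L^\infty}.
\]
In each monomial in $w,\bar w$ they place one factor in $H^\sigma$ and at most
two in $L^\infty$. Let $\gamma=1-\frac2p>0$, and suppose that $\cN(\phi)$,
$\cN(\tilde\phi)$, $\nm{w}{X_T}$ and $\nm{\tilde w}{X_T}$ are at most $K$.
H\"older's inequality in time gives, for allowed $\sigma$,
\begin{align}
\nm{G_\phi(w)}{L^1_TV^\sigma}&\le C_{K,\sigma}T^\gamma
\big(1+\nm{w}{L^\infty_TV^\sigma}\big),\label{G1}\\
\nm{G_\phi(w)-G_{\tilde\phi}(\tilde w)}{L^1_TV^1}&\le C_KT^\gamma
\big(\nm{w-\tilde w}{X_T}+\cD(\phi,\tilde\phi)\big).\label{G2}
\end{align}

\emph{Local solutions.} Take $K=2C_0M$. By \eqref{lin}--\eqref{G2} with
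$\sigma=1$, for some $T=T(M)>0$ the right side of \eqref{Duh} is a contraction of
the closed ball of radius $K$ in $X_T$. The fixed points satisfy \eqref{Lip} for
this $T$, again by \eqref{lin} and \eqref{G2}. These two inequalities, on short
enough intervals, also give uniqueness in the whole class. Since
$G_\phi(w)\in L^1_TV^1$, inequality \eqref{lin} puts $w$ in $L^p_TL^\infty$ for
every $p\in(2,3)$.

Now let $w_0\in V^\sigma$. Decrease $T$, in terms of $M$ and $\sigma$ only, so
that $C_{K,\sigma}T^\gamma\le\frac12$. By \eqref{G1}, the Picard iterates
starting from $w^{(0)}=0$ satisfy
\[
\nm{w^{(n+1)}}{L^\infty_TV^\sigma}\le\nm{w_0}{V^\sigma}
+\tfrac12\big(1+\nm{w^{(n)}}{L^\infty_TV^\sigma}\big).
\]
They are therefore bounded in $L^\infty_TV^\sigma$, and their limit $w$ belongs
to this space. Then $G_\phi(w)\in L^1_TV^\sigma$, and \eqref{Duh} gives
$w\in C([-T,T],V^\sigma)$.

\emph{Global solutions.} For $u=\phi+w$ put
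\[
\cE(u)=\tfrac12\nm{\nabla u}{L^2}^2+\tfrac14\nm{|u|^2-\kappa}{L^2}^2.
\]
We have
$\nm{\nabla u}{L^2}^2=\nm{\nabla\phi}{L^2}^2-2\re(\Delta\phi,w)
+\nm{\nabla w}{L^2}^2$ and
\begin{equation}\label{mod}
|\phi+w|^2-|\phi|^2=2\re(\bar\phi w)+|w|^2.
\end{equation}
As $H^1\subset L^4$, the energy is a continuous function of $w\in H^1$, and its
initial value is bounded in terms of $M$. If $w_0\in V^2$, then
$w\in C([-T,T],V^2)\cap C^1([-T,T],L^2)$ and $V^2\subset L^\infty$. So we may
differentiate:
\begin{align*}
\tfrac{d}{dt}\cE(u)&=\re(Aw+G_\phi(w),\partial_tw)
=\re(i\partial_tw,\partial_tw)=0,\\
\tfrac12\tfrac{d}{dt}\nm{w}{L^2}^2&=\im(G_\phi(w),w)
=\im\big((|u|^2-\kappa)\phi-\Delta\phi,w\big).
\end{align*}
Consequently
\[
\cE(u(t))=\cE(u(0)),\qquad
\nm{w(t)}{L^2}\le\nm{w_0}{L^2}
+|t|\big(2\nm{\phi}{L^\infty}\cE(u(0))^{1/2}+\nm{\Delta\phi}{L^2}\big).
\]
Both relations extend to $w_0\in V^1$, by density of $V^2$ and the local
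Lipschitz bound. They persist when local solutions are joined. Since
$\nm{\nabla w}{L^2}\le(2\cE(u))^{1/2}+\nm{\nabla\phi}{L^2}$, we get
$\nm{w(t)}{H^1}\le C_M(1+|t|)$ as long as the solution exists. Any interval
$[-T,T]$ is thus covered by a number of local steps depending only on $M$, $T$
and $\sigma$. Iterating the local statements completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thNLS}]
Apply Proposition \ref{main} with $A=-\Delta_D$, $\kappa=0$ and $\phi=0$.
\end{proof}

\section{Global existence for Gross--Pitaevskii}\label{sGP}

From now on $A=-\Delta_N$ and $\kappa=1$, so that $V^1=H^1(\Omega)$.

\subsection{The energy space}

We use Sobolev's inequality for exterior domains \cite[Theorem II.6.1]{Galdi}: if
$u\in H^1_{\rm loc}(\Omega)$ and $\nabla u\in L^2(\Omega)$, there is a unique
constant $c(u)$ with $u-c(u)\in L^6(\Omega)$, and
\[
\nm{u-c(u)}{L^6}\lesssim\nm{\nabla u}{L^2}.
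\]
The map $c$ is linear. Since $\Omega$ has infinite measure, $|c(u)|=1$ for
$u\in E$. The distance on $E$ is
\[
\delta_E(u,\tilde u)=|c(u)-c(\tilde u)|+\nm{\nabla(u-\tilde u)}{L^2}
+\nm{|u|^2-|\tilde u|^2}{L^2}.
\]

\begin{lem}\label{split}
\textup{(i)} Every $u\in E$ can be written as $u=\phi+w$, with $\phi$ a
background and $w\in H^1(\Omega)$, in such a way that on each bounded subset of
$E$
\[
\cN(\phi)+\nm{w}{H^1}\le C,\qquad
\cD(\phi,\tilde\phi)+\nm{w-\tilde w}{H^1}\le C\delta_E(u,\tilde u).
\]
\textup{(ii)} Conversely, let $\phi,\tilde\phi$ be backgrounds and
$w,\tilde w\in H^1(\Omega)$, with $\cN(\phi)$, $\cN(\tilde\phi)$, $\nm{w}{H^1}$
and $\nm{\tilde w}{H^1}$ at most $M$. Then $\phi+w\in E$ and
\[
\delta_E(\phi+w,\tilde\phi+\tilde w)\le
C_M\big(\cD(\phi,\tilde\phi)+\nm{w-\tilde w}{H^1}\big).
\]
\end{lem}

\begin{proof}
By \eqref{mod} and $H^1\subset L^4$, the map
\begin{equation}\label{map}
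L^\infty\times H^1\ni(\phi,w)\longmapsto|\phi+w|^2-|\phi|^2\in L^2
\end{equation}
is bounded and Lipschitz on bounded sets. This proves (ii), because $c(w)=0$ for
$w\in H^1$ and $|c(\phi-\tilde\phi)|\le\nm{\phi-\tilde\phi}{L^\infty}$.

For (i), take $\zeta\in C_0^\infty(B_1)$ with integral $1$, and
$\chi\in C_0^\infty(\RR^3)$ equal to $1$ at all points within distance $2$ of
$\Theta$. Set
\[
\phi=(1-\chi)(\zeta*u),\qquad w=\chi u+(1-\chi)(u-\zeta*u).
\]
On the support of $1-\chi$ we have $\nabla(\zeta*u)=\zeta*\nabla u$ and
\[
(u-\zeta*u)(x)=\int_0^1\!\!\int\zeta(y)\,y\cdot\nabla u(x-sy)\,dy\,ds.
\]
Since $u\in c(u)+L^6$, the inequalities of Young and Minkowski give
\[
\nm{\phi}{W^{2,\infty}}+\nm{\nabla\phi}{H^3}+\nm{w}{H^1}
\lesssim|c(u)|+\nm{\nabla u}{L^2}.
\]
This estimate is linear in $u$, so it applies to $u-\tilde u$ as well. The
remaining terms $\nm{|\phi|^2-1}{L^2}$ and $\nm{|\phi|^2-|\tilde\phi|^2}{L^2}$
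are controlled by the corresponding terms for $u,\tilde u$, through \eqref{map}.
\end{proof}

\subsection{The linear flow on $E$}

For $u_0\in E$, the linear evolution $u_L$ is the weak solution of
$i\partial_tu_L+\Delta u_L=0$, with the Neumann condition, such that
$u_L(0)=u_0$ and $u_L-u_0\in C(\RR,H^1)$. It is unique, since the difference of
two such solutions is an $H^1$ solution with zero data. If $u_0=\phi+w_0$ as in
Lemma \ref{split}, it is given by
\begin{equation}\label{uL}
u_L(t)=\phi+S(t)w_0+i\int_0^tS(t-s)\Delta\phi\,ds.
\end{equation}
As in \cite{Anton}, a solution of \eqref{GP} is a function satisfying
\begin{equation}\label{DuhGP}
u(t)=u_L(t)-i\int_0^tS(t-s)F(u(s))\,ds,\qquad F(u)=(|u|^2-1)u.
\end{equation}

\subsection{Proof of Theorem \ref{thGP}}

Write $u_0=\phi+w_0$ as in Lemma \ref{split}(i). Let $w$ be given by Proposition
\ref{main}, and put $u=\phi+w$. Then $u\in L^p_{\rm loc}(\RR,L^\infty)$, and
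$u\in C(\RR,E)$ by Lemma \ref{split}(ii). In view of \eqref{uL}, equation
\eqref{DuhGP} for $u$ is exactly equation \eqref{Duh} for $w$. So $u$ is a
solution, independent of $p$.

Conversely, let $u$ be any solution in
$C(\RR,E)\cap L^p_{\rm loc}(\RR,L^\infty)$. We have
\[
\nm{F(u)}{H^1}\le\nm{u}{L^\infty}\nm{|u|^2-1}{L^2}
+\big(1+3\nm{u}{L^\infty}^2\big)\nm{\nabla u}{L^2},
\]
so $F(u)\in L^1_{\rm loc}(\RR,H^1)$. By \eqref{DuhGP}, $u-u_L\in C(\RR,H^1)$.
Hence $u-\phi$ solves \eqref{Duh} in the class of Proposition \ref{main}, and
must equal $w$. This proves uniqueness.

The Lipschitz bound on $[-T,T]$ is the composition of Lemma \ref{split}(i),
estimate \eqref{Lip} and Lemma \ref{split}(ii).

Finally, suppose that $\Delta u_0\in L^2$ and $\partial_\nu u_0=0$. Since $\phi$
vanishes near $\partial\Omega$, the function $w_0\in H^1$ has the same two
properties, that is, $w_0\in D(A)=V^2$. Proposition \ref{main} gives
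$w\in C(\RR,V^2)$, and so $\Delta u=\Delta\phi+\Delta w\in C(\RR,L^2)$. \qed

\end{document}
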